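\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Sig}[1]{\boldsymbol{\Sigma}^0_{#1}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\num}[1]{\par\medskip\noindent #1\ }
\newcommand{\sect}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak}
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\begin{document}
\title{Changing topologies by taking interiors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hjorth proved that an invariant $\Sig{\alpha}$ subset of a Polish $G$-space
becomes open in some finer Polish topology which consists of $\Sig{\alpha}$
sets and keeps the action continuous. We give a short proof of this, in the
general form that covers countably many Vaught transforms. The new topology is
built by repeatedly adjoining the interiors, along orbits, of closed sets.
The proof uses no metric on the group, no function space, no game, and none of
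the theory of Vaught transforms.
\end{abstract}

\sect{\S 0. The history}

\num{0.1. Theorem (classical).} Any Borel subset of a Polish space is open in
some finer Polish topology with the same Borel sets. (See \cite[13.1]{kechris}.)

\medskip
When a Polish group $G$ acts continuously on the space, one wants the action to
remain continuous. For invariant sets, Sami \cite{sami} arranged this when
$G=S_\infty$, and he controlled the Borel rank of the new open sets. The case of
a general group came next.

\num{0.2. Theorem (Becker--Kechris).} Any invariant Borel subset of a Polish
$G$-space is open in some finer Polish topology for which the action is
continuous. (See \cite[5.1.8]{bk}.)

\medskip
Becker and Kechris asked whether the new open sets can be kept as simple as the
given set, and Hjorth showed that they can. His result also applies to sets that
are not invariant, through the \emph{Vaught transform}
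\[
B^{\Delta U}=\{x:\{g\in U: gx\in B\}\text{ is nonmeager in }G\}.
\]

\num{0.3. Theorem (Hjorth).} Let a Polish group $G$ act continuously on a Polish
space $(X,\tau)$, let $1\le\alpha<\omega_1$, and let $B_0,B_1,\dots$ be
$\Sig{\alpha}$ subsets of $(X,\tau)$. Then $X$ carries a Polish topology $\tau^*$
with these properties:

(i) $\tau\subseteq\tau^*\subseteq\Sig{\alpha}(\tau)$;

(ii) the action is continuous for $\tau^*$;

(iii) $B_i^{\Delta U}\in\tau^*$ for all $i$ and all open $U\subseteq G$;

(iv) every $B_i$ that is invariant belongs to $\tau^*$.

\noindent(See \cite[0.5, 2.2, 2.3]{hjorth}.)

\medskip
This note gives a simpler proof of 0.3. It follows the usual proof that Borel
sets have the Baire property, in which a closed set is replaced by its interior
each time a complement is taken. We take these interiors along orbits and add
them to the topology as we go. Two observations make this work. First, the
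continuity of the action and the regularity of the new topology come from the
same inclusion. Second, once the topology is regular, the bound on complexity
that we have to prove anyway forces it to be Polish.

The proof is in \S2, after some general topology in \S1. Its relation to earlier
work, including Chen's more recent proof \cite{chen}, is described in \S3.

\sect{\S 1. The ingredients}

\medskip
We quote three textbook theorems.

(a) Countable products and $G_\delta$ subspaces of Polish spaces are Polish
\cite[3.3, 3.11]{kechris}.

(b) (Urysohn) Every regular, Hausdorff, second countable space embeds in the
Hilbert cube $[0,1]^\N$ \cite[1.1, 4.14]{kechris}.

(c) (Baire) A nonempty open subset of a Polish space is nonmeager
\cite[8.4]{kechris}.

\num{1.1. Notation.} Fix $G$ and $(X,\tau)$ as in 0.3, and fix a countable basis
$\V$ for $G$. For a Polish topology $\sigma$ on $X$, we put
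$\Sig{1}(\sigma)=\sigma$. For $\alpha>1$, the class $\Sig{\alpha}(\sigma)$
consists of the sets $\bigcup_n(X\setminus A_n)$ with
$A_n\in\Sig{\alpha_n}(\sigma)$ and $1\le\alpha_n<\alpha$. Each of these classes
includes $\sigma$ and is closed under finite intersections and countable unions
\cite[22.1]{kechris}. Hence \emph{a topology generated by countably many
$\Sig{\alpha}(\sigma)$ sets is included in $\Sig{\alpha}(\sigma)$}.

\num{1.2. Definition.} A topology $\sigma$ on $X$ is \emph{admissible} if it is
Polish, it includes $\tau$, and the action $G\times(X,\sigma)\to(X,\sigma)$ is
continuous.

\num{1.3. Lemma (classical).} If $\sigma_n\subseteq\Sig{\alpha}(\tau)$ is
admissible for each $n\in\N$, then the topology $\sigma$ generated by
$\bigcup_n\sigma_n$ is admissible and is included in $\Sig{\alpha}(\tau)$.

\smallskip\noindent Proof.
The space $(X,\sigma)$ is homeomorphic to the diagonal of $\prod_n(X,\sigma_n)$.
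This diagonal is closed, since it is already closed in $(X,\tau)^\N$, so $\sigma$
is Polish. Under the action, each set in the subbasis $\bigcup_n\sigma_n$ has
open preimage, so the action is continuous. The bound follows from 1.1, applied
to countable bases of the $\sigma_n$. \eop

The next lemma is a form of the classical fact that a function of Baire class~1
has a $G_\delta$ graph.

\num{1.4. Lemma.} Let $\sigma$ be a Polish topology on $X$. Then every regular,
second countable topology $\sigma'$ with
$\sigma\subseteq\sigma'\subseteq\Sig{2}(\sigma)$ is Polish.

\smallskip\noindent Proof.
As $\sigma'$ includes $\sigma$, it is Hausdorff, so (b) gives an embedding $e$ of
$(X,\sigma')$ in $Q=[0,1]^\N$. Again because $\sigma\subseteq\sigma'$, the map
$x\mapsto(x,e(x))$ is a homeomorphism from $(X,\sigma')$ onto the graph of $e$ in
$(X,\sigma)\times Q$. The complement of this graph is
\[
\bigcup_W\; e^{-1}(W)\times(Q\setminus W),
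\]
where $W$ runs through a countable basis of $Q$. Each $e^{-1}(W)$ is $F_\sigma$
in $(X,\sigma)$. So the graph is $G_\delta$, and (a) applies. \eop

\sect{\S 2. The argument}

\num{2.1. Definition.} For $A\subseteq X$, $x\in X$ and $V\in\V$, put
\[
A[x]=\{g\in G: gx\in A\},\qquad A_V=\{x\in X: Vx\subseteq A\},
\]
and define the \emph{orbitwise interior} of $A$ by
\[
A^\circ=\bigcup\{A_V: 1\in V\in\V\}\subseteq A.
\]
Thus $gx\in A^\circ$ exactly when $Vg\subseteq A[x]$ for some basic neighborhood
$V$ of $1$. The sets $Vg$ form a neighborhood basis at $g$, so
\begin{equation}\label{int}
A^\circ[x]\text{ is the interior of }A[x]\text{ in }G.
\end{equation}

\num{2.2. Lemma.} Let $\sigma$ be admissible and let $C$ be $\sigma$-closed. Then
$C^\circ$ is open in some admissible topology $\sigma'\subseteq\Sig{2}(\sigma)$.

\smallskip\noindent Proof.
Let $\K$ be the smallest family that contains $C$ and is closed under the
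operations $K\mapsto K_V$ for $V\in\V$. It is countable. Its members are
$\sigma$-closed, because $K_V=\bigcap_{g\in V}g^{-1}K$. Let $\sigma'$ be
generated by $\sigma$ and the sets $K^\circ$ for $K\in\K$. By definition each
such $K^\circ$ lies in $\Sig{2}(\sigma)$, so $\sigma'$ is second countable and
$\sigma'\subseteq\Sig{2}(\sigma)$.

\smallskip
Claim. If $K\in\K$ and $gx\in K^\circ$, then there is $V\in\V$ with
\[
g\in V,\qquad x\in(K_V)^\circ,\qquad V\cdot K_V\subseteq K^\circ .
\]

Proof of claim. By (\ref{int}), $K[x]$ is a neighborhood of $g=g\cdot1$. Choose
$V,W\in\V$ with $g\in V$, $1\in W$ and $VW\subseteq K[x]$. Then
$Wx\subseteq K_V$, so $x\in(K_V)^\circ$. If $y\in K_V$, then the open set $V$ is
included in $K[y]$, and hence in $K^\circ[y]$ by (\ref{int}). That is,
$Vy\subseteq K^\circ$. (Claim $\Box$)

\smallskip
Continuity of the action and regularity can both be checked on subbasic open
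sets. The sets in $\sigma$ pass both checks because $\sigma$ is admissible, so
consider $K^\circ$ with $K\in\K$. In the claim, $V\times(K_V)^\circ$ is a
neighborhood of $(g,x)$ in $G\times(X,\sigma')$ that the action maps into
$K^\circ$. So the action is continuous. For $g=1$ the claim gives
\[
x\in(K_V)^\circ\subseteq K_V\subseteq K^\circ,
\]
and $K_V$ is closed. So $\sigma'$ is regular, and by 1.4 it is Polish. \eop

\num{2.3. Definition.} Write $A\approx A'$ if, for every $x\in X$, the sets
$A[x]$ and $A'[x]$ differ by a meager subset of $G$.

\medskip
This equivalence relation respects complements and countable unions. If $C$ is
closed in an admissible topology, then each $C[x]$ is closed, and so differs from
its interior by a nowhere dense set. By (\ref{int}), this says that
\begin{equation}\label{bd}
C\approx C^\circ.
\end{equation}

\num{2.4. Theorem.} For every $A\in\Sig{\alpha}(\tau)$ there are an admissible
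topology $\sigma\subseteq\Sig{\alpha}(\tau)$ and a set $O\in\sigma$ with
$O\approx A$.

\smallskip\noindent Proof.
We use induction on $\alpha$. For $\alpha=1$, take $\sigma=\tau$ and $O=A$.

For $\alpha>1$, write $A=\bigcup_n(X\setminus A_n)$ with
$A_n\in\Sig{\alpha_n}(\tau)$ and $\alpha_n<\alpha$. The inductive hypothesis gives
admissible topologies $\sigma_n\subseteq\Sig{\alpha_n}(\tau)$ and, on taking
complements, $\sigma_n$-closed sets $C_n\approx X\setminus A_n$. By 2.2,
$C_n^\circ$ is open in an admissible topology
\[
\sigma_n'\subseteq\Sig{2}(\sigma_n)\subseteq\Sig{\alpha}(\tau).
\]
The last inclusion holds because $\sigma_n$-closed sets are complements of
$\Sig{\alpha_n}(\tau)$ sets. Let $\sigma$ be obtained from the $\sigma_n'$ by 1.3,
and put $O=\bigcup_nC_n^\circ\in\sigma$. By (\ref{bd}),
$O\approx\bigcup_nC_n\approx A$. \eop

\num{2.5. Proof of 0.3.} Apply 2.4 to each $B_i$ and combine the resulting
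topologies by 1.3. We obtain an admissible $\tau^*\subseteq\Sig{\alpha}(\tau)$,
which gives (i) and (ii), and sets $O_i\in\tau^*$ with $O_i\approx B_i$.

Let $U\subseteq G$ be open. For each $x$ the set $U\cap O_i[x]$ is open, so by (c)
it is nonmeager exactly when it is nonempty. Therefore
\[
B_i^{\Delta U}=O_i^{\Delta U}=\bigcup_{g\in U}g^{-1}O_i\in\tau^*,
\]
which is (iii). If $B_i$ is invariant, then $B_i[x]$ is $G$ for $x\in B_i$ and is
empty otherwise. Hence $B_i=B_i^{\Delta G}$, and (iv) follows. \eop

\sect{\S 3. Some comparisons}

\medskip
The proof of 0.2 in \cite{bk} works with a countable family of Borel sets closed
under Vaught transforms. It verifies regularity and then obtains complete
metrizability from the strong Choquet game. The sets $K_V$ in 2.2 are the
transforms $K^{*V}$ of closed sets, so the closure condition on $\K$ and our
regularity argument have ancestors there.

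From Hjorth \cite{hjorth} we have kept the plan of treating closed sets first and
then climbing the Borel hierarchy, the diagonal argument of 1.3, and the idea of
recognizing a Polish space as a $G_\delta$ graph. Both halves of his proof are
otherwise replaced. For closed sets he takes a right invariant metric from the
Birkhoff--Kakutani theorem, makes the Lipschitz functions on $G$ into a compact
$G$-space, and maps $X$ into it equivariantly. He then checks separately that the
graph is $G_\delta$ and that the new open sets are $F_\sigma$. In 2.2 the new open
sets are written down directly as $F_\sigma$ sets, and 1.4 needs no equivariance,
so an arbitrary embedding in the Hilbert cube will do. His induction is on
Vaught transforms. It uses Vaught's formula for the transform of a union and an
identity for iterated transforms, and it has separate successor and limit cases.
The induction in 2.4 has a single step, and all it needs about category is that
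the boundary of a closed set is nowhere dense. Indeed, Vaught's theorem
\cite{vaught} that $B^{\Delta U}$ is $\Sig{\alpha}$ whenever $B$ is comes out of
2.5 as a consequence. An exposition of the two older proofs is in \cite{hoareau}.

Chen \cite{chen} gave a proof of 0.3 that also avoids metrics and games, and that
extends to groupoids and to non-Hausdorff spaces. It develops category
quantifiers on Borel bundles of quasi-Polish spaces and the algebra of Vaught
transforms. It obtains a quasi-Polish topology from a Baire category version of
Sierpi\'nski's theorem on open images, and reaches a Polish topology by a further
argument. None of this is needed above. The orbitwise viewpoint is central to
Chen's paper, and the fact that a Borel set is $\approx$ to an orbitwise open
Borel set is found there. What is new in 2.4 is the use of this approximation as
the inductive hypothesis, with the Polish topology built alongside it.

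Refining a topology by adjoining the interiors of its closed sets, computed in a
second and finer topology, is the basic operation in Solecki's theory of
filtrations \cite[\S2]{solecki}. He also approximates Borel sets modulo small sets
along such refinements \cite[\S4]{solecki}, in order to study when they stabilize.
Lemma 2.2 is a countable version of that operation for the orbitwise topology.
Its content is that closing under $K\mapsto K_V$ is enough to keep the topology
Polish and the action continuous.

Finally, the completeness of $G$ was used only through (c), and only in 2.5.

\num{3.1. Proposition.} Theorem 0.3 holds for every second countable topological
group $G$ that is a Baire space. It fails for $G=\mathbb{Q}$ with its usual
topology.

\smallskip\noindent Proof.
For the first statement, the proof above applies unchanged. For the second, let
$\mathbb{Q}$ act on $\mathbb{R}$ by translation, and suppose that the invariant
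$F_\sigma$ set $\mathbb{Q}$ is open in an admissible topology. It is then a
countable Polish space, so it has an isolated point $q$. Since $g\mapsto g+q$ is
continuous, $\{0\}$ is open in $G$, a contradiction. \eop

\end{document}
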